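\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\M}{M}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
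\newtheorem{remark}[theorem]{Remark}

\title{Solomon zeta functions over singular two-dimensional rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Segal showed that the zeta function of a two-dimensional local ring with finite residue field converges in some half-plane. We find this half-plane for every ordinary singularity: if the multiplicity is $e$, then the abscissa of convergence is $e/2$. Consequently, an arithmetic surface with ordinary singularities of largest multiplicity $e$ has ideal growth of degree $\max(2,e/2)$, and the Hilbert scheme of $n$ points on a surface with such singularities has dimension $\max(2,e/2)n+o(n)$. We also compute the abscissa for a class of non-maximal orders. It need not be rational, even for a finite index subring of $\M_2(\ZZ[x])$.
\end{abstract}

\section{Introduction}

The \textit{Solomon zeta function} of a ring $R$ is the Dirichlet series $\zeta(R;s)=\sum_X |R/X|^{-s}$, summed over the left ideals of finite index. Its abscissa of convergence $\alpha(R)$ is the degree of polynomial growth of the number of such ideals. In dimension one, singularities have little effect on it. By the theorem of Bushnell and Reiner that settled Solomon's first conjecture, the zeta function of an arithmetic order differs from that of a maximal order by a Dirichlet polynomial \cite{BR80,Lyn26}.

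Dimension two is the last dimension in which the zeta function of a commutative Noetherian local ring with finite residue field converges anywhere \cite{Seg97}. For a regular local ring with residue field $\FF_q$, we have Lustig's formula \cite{Lus56}
\begin{align}\label{lustig}
\zeta(R;s)=\prod_{j=1}^\infty(1-q^{j-1-js})^{-1},
\end{align}
so that $\alpha(R)=1$. Lynch \cite{Lyn23} and Chan and Lynch \cite{CL24} extended this formula to many noncommutative rings satisfying a regularity condition. For singular rings, the basic problem is to find $\alpha(R)$. Its geometric counterpart is to find the dimension of the Hilbert scheme of $n$ points on a singular surface. With Du Val singularities, this scheme is irreducible of dimension $2n$ \cite{Zhe17,CY26}. It is reducible for large $n$ on many cones \cite{MP13}, and on every surface in $\mathbb{A}^3$ with a point of multiplicity at least five \cite[Theorem~C]{GL26}. Such reducibility results rest on exhibiting large families. We know of no earlier determination of the growth rate at a singularity that is not a quotient singularity.

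We solve both problems for \textit{ordinary singularities} (Definition \ref{def_ordinary}), in equal and in mixed characteristic. These include every hypersurface singularity whose tangent cone is the cone over a smooth plane curve. Theorem \ref{thm_main} states that an ordinary singularity of multiplicity $e$ has
$$\alpha(R)=e/2.$$
In Corollary \ref{cor_global}, we deduce that $\alpha(R)=\max(2,e/2)$ for a finitely generated two-dimensional domain with ordinary singularities of largest multiplicity $e$. Thus, once $e\ge5$, a single point has more ideals than the whole of the regular locus. In Corollary \ref{cor_hilb}, we deduce that
$$\dim\Hilb^n(\Sigma)=\max(2,e/2)\,n+o(n)$$
for a surface $\Sigma$ with such singularities over any algebraically closed field.

The lower bound is an old observation of Iarrobino \cite{Iar72}: every subspace of $\fm^k/\fm^{k+1}$ gives an ideal. On the other side, if $R$ has rank $e$ over a regular subring with the same residue field, then counting submodules over that subring gives $\alpha(R)\le e$. Our task is to remove the factor of two. We prepare the geometry in Section \ref{section_ordinary}, prove the two main estimates in Sections \ref{section_layers} and \ref{section_division}, and conclude in Section \ref{section_abscissa}.

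In Section \ref{section_orders}, we turn to orders $\Lambda$ that contain the radical $J$ of a split maximal order $\Lambda'$, with $\Lambda/J$ split semisimple. Theorem \ref{thm_orders} states that $\alpha(\Lambda)$ is half the Jones index of the inclusion $\Lambda/J\subset\Lambda'/J$, whereas $\alpha(\Lambda')=1$. So the direct analogue of Solomon's first conjecture fails in dimension two. Example \ref{example_golden} is a finite index subring of $\M_2(\ZZ[x])$ with abscissa $(3+\sqrt5)/2$. By contrast, du Sautoy and Grunewald proved that the abscissa is rational for rings of finite additive rank \cite{dSG00}. The count of submodules needed for this section is in Appendix \ref{appendix_generators}.

Let us indicate which ideas are borrowed and which are new. Passing from $X$ to $(X:h)$, and counting the fibres of this operation by homomorphisms, is the method of Lustig as developed in \cite[Lemma~3.3]{Lyn23} and \cite[\S.~3]{CL24}. There, $h$ is fixed and $R/(h)$ is regular. Here, $h$ varies with $X$ and has many branches. The new ingredients are an invariant $g$ of $X$, which lies between $0$ and $m=e\ord X$, and an estimate for homomorphisms out of two-layer modules (Proposition \ref{prop_layers}). Each branch of $h$ contributes at most $g$ parameters, while we can afford $m/2$. We show that $2g-m$ parameters are lost whenever $g$ increases, and that more are lost whenever the order of $X$ fails to increase. Together, these losses pay for the excess, up to a term that telescopes.

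\section{Ordinary singularities}\label{section_ordinary}

\begin{definition}\label{def_ordinary}
A two-dimensional commutative Noetherian local ring $(R,\fm)$ with perfect residue field is an \textit{ordinary singularity} if $A=\gr_\fm R$ is a normal domain and the multiplicity $e$ of $R$ is at least two.
\end{definition}

Until the end of the proof of Theorem \ref{thm_main}, $R$ is a complete ordinary singularity with residue field $\FF_q$. \textit{Implied constants depend only on $e$, and on the real number $\sigma$ when it is present.} We write $\ell$ for length and $\lambda(X)=\ell(R/X)$ for colength. All ideals that we count have finite colength. We often use the fact that a module of length $\ell$ over a local ring with residue field $\FF_q$ has at most $q^{\ell^2}$ submodules.

The ring $R$ is a normal domain, and the $\fm$-adic order $\ord$ is a valuation. We write $\ini$ for initial forms. The \textit{order} of an ideal is the least order of its elements. The curve $C=\Proj A$ is smooth and geometrically connected of degree $e$, and $A_d=H^0(C,\cO(d))$. Its genus is at most $(e-1)(e-2)/2$. Hence, $H^1(C,\cO(d))=0$ for $d\ge e$, and
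$$\dim A_d=ed+O(1),\qquad \lambda(\fm^k)=ek^2/2+O(k).$$

Let $\pi:Y\to\Spec R$ be the blow-up of $\fm$. It is regular, with exceptional divisor $C$, and $\cO_Y(d)=\fm^d\cO_Y$ has global sections $\fm^d$ for $d\ge0$. By the theorem on formal functions, $H^1(Y,\cO_Y(d))=0$ for $d\ge e$, and $\ell(H^1(Y,\cO_Y))=O(1)$. An element $z$ of order $a\ge1$ is a section of $\cO_Y(a)$. Its divisor $Z$, the \textit{strict transform} of $z$, is finite over $R$. We write $\cO_Z$ for its ring of functions. Then $R/(z)\subseteq\cO_Z$, and the vanishing of $H^1$ gives
\begin{align}\label{conductor}
\fm^d\cO_Z=\fm^d/z\fm^{d-a}\subseteq R/(z)\qquad\text{for }d\ge a+e.
\end{align}

\begin{lemma}\label{lemma_small}
Let $\sigma>1$ and $k\ge1$. Then $\sum_{\ord X=k}q^{-\sigma\lambda(X)}\le q^{O(k^6)}$.
\end{lemma}
\begin{proof}
Take $f\in X$ of order $k$, with strict transform $Z$, and write $X\cO_Y=\mathcal{I}(k)$ for an ideal sheaf $\mathcal{I}$. Then $\cO_Y/\mathcal{I}$ has the same length as $\fm^k\cO_Z/X\cO_Z$. The cokernel of $\fm^k\to\fm^k\cO_Z$ embeds in $H^1(Y,\cO_Y)$, so this length is at most $\lambda(X)+O(1)$.

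The ideal $\hat X=H^0(Y,\mathcal{I}(k))$ contains $X$, and its image in $\cO_Z$ lies in $X\cO_Z$. So (\ref{conductor}) gives $\fm^{k+e}\hat X\subseteq X+(f)=X$. Now $\hat X/(f)$ is an ideal in a one-dimensional Cohen-Macaulay local ring of multiplicity $ek$, and so it has at most $ek$ generators. Therefore, $\ell(\hat X/\fm^{k+e}\hat X)=O(k^3)$, and each $\mathcal{I}$ arises from at most $q^{O(k^6)}$ ideals $X$. Finally, applying (\ref{lustig}) at each closed point of $C\subset Y$, we have
$$\sum_{\mathcal{I}}q^{-\sigma\ell(\cO_Y/\mathcal{I})}=\prod_{j=1}^\infty\zeta_C(j\sigma-j+1)=O(1),$$
where $\zeta_C$ is the Hasse-Weil zeta function of $C$.
\end{proof}

Let $\tilde R$ be the complete unramified extension of $R$ with residue field $\overline{\FF}_q$. A tilde denotes base change to $\tilde R$, which preserves lengths. Everything said above about the blow-up holds over $\tilde R$. A \textit{point} of $C$ is a geometric point, unless we call it a closed point.

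A \textit{transversal} at a point $p$ is an irreducible curve $\Gamma$ on $\tilde Y$ that meets $C$ transversally at $p$. Its ring $\cO_\Gamma$ is a discrete valuation ring whose maximal ideal is generated by $\fm$. Hence, $\cO_\Gamma=\tilde R/P$ for a prime ideal $P$. An element of order $d$ has valuation at least $d$ on $\Gamma$, with equality if and only if its initial form does not vanish at $p$. Every nonzero linear form vanishing at $p$ is the initial form of an element of $P$.

Let $G$ be a finite length $\tilde R$-module, with Matlis dual $G^\vee$. We write $G[P]$ for the submodule annihilated by $P$.

\begin{definition}
Let $g(G)$ be the length of the sheaf $\mathcal{G}=\pi^*G^\vee$ at the generic point of $C$. A point of $C$ is \textit{regular} for $G$ if it is not an associated point of $\mathcal{G}$.
\end{definition}

\begin{proposition}\label{prop_generic}
If $P$ is the ideal of a transversal at a point that is regular for $G$, then $\ell(G[P])=g(G)$. Only $O(\ell(G))$ points fail to be regular for $G$.
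\end{proposition}
\begin{proof}
For an effective divisor $Z$ on $\tilde Y$ that does not contain $C$, we have \cite[\S.~A.2]{Ful98}
$$\ell(\mathcal{G}\otimes\cO_Z)=(Z\cdot C)\,g(G)+\ell(\Tor_1(\mathcal{G},\cO_Z)).$$
The last sheaf is supported precisely at the associated points of $\mathcal{G}$ that lie on $Z$. Since $G[P]$ is dual to $G^\vee/PG^\vee=\mathcal{G}\otimes\cO_\Gamma$, the first claim follows.

Choose $z_1,z_2$ of the same large order $a$, with strict transforms $Z_1,Z_2$, such that $Z_1$ contains all of the irregular points and $Z_2$ contains none. The number of irregular points is then at most $\ell(\mathcal{G}\otimes\cO_{Z_1})-\ell(\mathcal{G}\otimes\cO_{Z_2})$. By (\ref{conductor}), these are the lengths of the cokernels of the two maps
$$z_1,z_2:\tilde\fm^e\otimes G^\vee\to\tilde\fm^{a+e}\otimes G^\vee.$$
They differ by at most $\ell(\tilde\fm^e\otimes G^\vee)=O(\ell(G))$.
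\end{proof}

\section{Two-layer estimate}\label{section_layers}

Let $X$ be an ideal of order $k\ge1$. Choose $f\in X$ of order $k$, and put
$$F=\tilde R/\tilde X,\qquad m=ek,\qquad g=g(F).$$

Write the divisor of $f$ on $\Spec\tilde R$ as a sum $\Delta_1+\cdots+\Delta_t$ of prime divisors, allowing repetitions. Since $\tilde R$ is complete, the strict transform of $\Delta_j$ meets $C$ at a single point $\alpha_j$, with intersection number $m_j$, say. The $\alpha_j$ are the zeros of $\ini(f)$, and $\sum_j m_j=m$. Let $I_j$ be the divisorial ideal of $\Delta_1+\cdots+\Delta_j$, and let $F^j$ be its image in $F$. We obtain a filtration
$$F=F^0\supseteq F^1\supseteq\cdots\supseteq F^t=0.$$
Its factor $F_j=F^{j-1}/F^j$ is a quotient of $I_{j-1}/I_j$, which is torsion-free of rank one on $\Delta_j$.

Suppose that $Q$ is a $\nu\times\nu$ matrix over $\tilde\fm$ whose linear part is invertible at $\alpha_j$. Then $\det Q$ vanishes to order $\nu m_j$ on $\Delta_j$, and this is the length of the cokernel of $Q$ on $(I_{j-1}/I_j)^{\oplus\nu}$ \cite[\S.~A.2]{Ful98}. The kernel and cokernel of an endomorphism of a finite length module have the same length. Hence,
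\begin{align}\label{determinant}
\ell\left(\ker(Q:F_j^{\oplus\nu}\to F_j^{\oplus\nu})\right)\le\nu m_j.
\end{align}

Call a point of $C$ \textit{good} if it is not a zero of $\ini(f)$ and it is regular for every $F^j$ and every $F/F^j$. By Proposition \ref{prop_generic}, only $O(m\lambda(X))$ points fail to be good. The ideal $P$ of a transversal at a good point contains an element of order one whose initial form does not vanish at $\alpha_j$. So (\ref{determinant}) gives $\ell(F_j[P])\le m_j$, and therefore
$$g\le m.$$

\begin{proposition}\label{prop_layers}
Take two finite families of transversals at good points, allowing repetitions: the \emph{rows}, with ideals $P_a$, and the \emph{columns}, with ideals $P_c$ and rings $\cO_c$. Let $U$ be the number of columns. For each row, let $\beta_a:P_a\to\bigoplus_c\cO_c$ be a homomorphism. Let $W$ be the module of homomorphisms $\varphi:\bigoplus_c\cO_c\to F$ such that each $\varphi\beta_a:P_a\to F$ is multiplication by some element of $F$.

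Let $\nu\ge0$. Suppose that, for each $j$, there are elements $y_a\in P_a$ with linear parts vanishing at $\alpha_j$ such that the matrix $(\beta_a(y_a)_c)$ has rank at least $\nu$ modulo $\tilde\fm$. Then
$$\ell(W)\le Ug-\nu(2g-m).$$
\end{proposition}
\begin{proof}
We regard $W$ as a submodule of $\bigoplus_c F[P_c]$. Let $W_j$ be the image of $W\cap(F^{j-1})^{\oplus U}$ in $F_j^{\oplus U}$, so that $\ell(W)=\sum_j\ell(W_j)$.

Fix $j$. Choose $\nu$ rows and $\nu$ columns on which the given matrix is invertible, and let $W_j'\subseteq W_j$ consist of the elements supported on the chosen columns. The $c$-th coordinate of an element of $W_j$ lies in the image of $F^{j-1}[P_c]$ in $F_j$, which has length $g(F^{j-1})-g(F^j)$. Therefore,
\begin{align}\label{other_columns}
\ell(W_j)\le\ell(W_j')+(U-\nu)\left(g(F^{j-1})-g(F^j)\right).
\end{align}

From now on, $a$ and $c$ run over the chosen rows and columns. Let $T$ be the module of pairs $(\xi,w)$, with $\xi_a\in F/F^j$ and $w_c\in F_j[P_c]$, that satisfy
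$$z\xi_a=\sum_c\beta_a(z)_c\,w_c\qquad\text{for all $a$ and all $z\in P_a$.}$$
The projection $(\xi,w)\mapsto w$ has kernel $\bigoplus_a(F/F^j)[P_a]$, and its image contains $W_j'$. Hence,
$$\ell(W_j')\le\ell(T)-\nu\,g(F/F^j).$$

On the other hand, reducing $\xi$ modulo $F_j$ gives a map $T\to\bigoplus_a(F/F^{j-1})[P_a]$. Let $(\xi,w)$ lie in its kernel, so that each $\xi_a\in F_j$. Choose $x_a\in P_a$ with linear part not vanishing at $\alpha_j$. Let $B$ and $B'$ be lifts to $\tilde R$ of the matrices $(\beta_a(y_a)_c)$ and $(\beta_a(x_a)_c)$. The equations for $z=y_a$ give $w=B^{-1}\diag(y_a)\xi$. The equations for $z=x_a$ then say that $\xi$ is annihilated by
$$Q=\diag(x_a)-B'B^{-1}\diag(y_a).$$
At $\alpha_j$, the linear part of $Q$ agrees with that of $\diag(x_a)$, which is invertible. By (\ref{determinant}), we obtain $\ell(T)\le\nu m_j+\nu\,g(F/F^{j-1})$. So
\begin{align}\label{chosen_columns}
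\ell(W_j')\le\nu\left(m_j+g(F/F^{j-1})-g(F/F^j)\right).
\end{align}
Summing (\ref{other_columns}) and (\ref{chosen_columns}) over $j$, we find that $\ell(W)\le(U-\nu)g+\nu(m-g)$.
\end{proof}

We attach to $X$ the numbers
$$\psi(X)=\max(2g-m,0)\qquad\text{and}\qquad\Phi(X)=\psi(X)^2/4,$$
and we put $\Phi(R)=0$. Note that $\psi(X)\le m$.

\section{Division by one element}\label{section_division}

Let $n$ be an integer that is large in terms of $e$, and put
$$b=\lceil(\log n)^2\rceil,\qquad r=eb,\qquad k_0=r^5.$$
In this section, $X$ is an ideal with $\lambda(X)\le n$ and order $k\ge k_0$. We keep the notation of Section \ref{section_layers}. Since $m=O(\sqrt n)$, only $O(n^2)$ points fail to be good. Let $G_d\subseteq A_d$ be the degree $d$ part of the initial ideal of $X$.

For each closed point $\fq$ of degree $r$ that is the divisor of a form in $A_b$, we fix an element $h=h_\fq$ of order $b$ whose initial form has divisor $\fq$.

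\begin{lemma}\label{lemma_choice}
There exist such a closed point $\fq$ and an integer $D\ge k$ with the following properties:
\begin{enumerate}[(a)]
\item the $r$ points over $\fq$ are good;
\item for $d<D$, no nonzero element of $G_d$ vanishes at $\fq$;
\item $X\cap hR$ contains an element of order at most $D+O(\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chebotarev theorem for function fields \cite[Ch.~9]{Ros02}, a divisor class of degree $r$ contains $q^r/(r\,|\mathrm{Pic}^0C|)+O(q^{r/2})$ closed points. So we have at least $q^{r-O(1)}/r$ candidates for $\fq$.

Let $u=\lceil K\log n\rceil$, where $K$ is a large constant. Let $D$ be the least integer with $\dim G_D\ge r-u$, and take a subspace $G'\subseteq G_D$ of dimension $r-u$. The dimensions of the $G_d$ increase strictly for $d\ge k$, so $k\le D\le k+r$. The nonzero elements of $G_{D-1}$ and $G'$ vanish at no more than $2eDq^{r-u}$ closed points in total. We may therefore choose $\fq$ to avoid all of these and to satisfy (a). Property (b) holds for $d=D-1$. It follows for smaller $d$ on multiplying by a power of a linear form.

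Let $\cO$ be the ring of the strict transform of $h$. It is a discrete valuation ring with residue field $\FF_{q^r}$, and $R\to\cO$ has kernel $hR$. Division by powers of a fixed nonzero linear form identifies each $\fm^d\cO/\fm^{d+1}\cO$ with $\FF_{q^r}$. The images of the $G_d$ then form an increasing chain of subspaces, whose $D$-th term has codimension at most $u$. If two consecutive nonzero terms agree, then they are stable under all ratios of linear forms, and so they equal $\FF_{q^r}$. Thus, $G_d$ surjects onto $\fm^d\cO/\fm^{d+1}\cO$ for $d\ge D+u$.

Put $D'=D+2u+2$. By completeness, $X\cap\fm^{D'}$ surjects onto $\fm^{D'}\cO$. Moreover,
$$\ell\left(\frac{X\cap\fm^D}{X\cap\fm^{D'}}\right)\ge\sum_{i=0}^{2u+1}(r-u+i)>r(2u+2)=\ell_R\left(\frac{\fm^D\cO}{\fm^{D'}\cO}\right).$$
So some element of $X$ of order less than $D'$ maps into $\fm^{D'}\cO$. Subtracting a suitable element of $X\cap\fm^{D'}$, we obtain (c).
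\end{proof}

Fix such $\fq$ and $D$. Let $X'=(X:h)$, so that $X\cap hR=hX'$, and let $k'$ be its order. Then $k-b\le k'\le k$. Put
$$L=k'+b-k.$$
By Lemma \ref{lemma_choice}(c), we have
\begin{align}\label{L_bound}
L\le D-k+O(\log n).
\end{align}

Over $\tilde R$, the strict transform $Z$ of $h$ is the disjoint union of transversals $\Gamma_1,\ldots,\Gamma_r$ at the points $p_1,\ldots,p_r$ over $\fq$. Write $\cO_i=\tilde R/P_i$ for their rings, so that $\tilde R/(h)\subseteq\cO_Z=\bigoplus_i\cO_i$. The \textit{order} of an element of $\cO_Z$ is the least valuation of its components.

We also need a reference point. Choose a good point $p_*\in C(\FF_{q^r})$ that is regular for $\tilde R/\tilde X'$ and that avoids the following projective lines: the tangent lines to $C$ at the $\alpha_j$, the lines joining two distinct $\alpha_j$, and the lines joining an $\alpha_j$ to a $p_i$. Each line meets $C$ in at most $e$ points, because $e\ge2$. So we have excluded only $O(n^2)$ points, and $p_*$ exists. For each point of $C(\FF_{q^r})$, we fix in advance one transversal defined over the unramified extension of degree $r$. Let $\Gamma_*$ be the one at $p_*$, with ideal $P_*$.

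Let $N$ and $N^+$ be the images of $\tilde X$ and $(\tilde X:P_*)$ in $\cO_Z$. We call $(\fq,p_*,N,N^+)$ the \textit{type} of $X$. The element $f$ has valuation $k$ on each $\Gamma_i$, and $P_*$ contains an element of valuation one on each $\Gamma_i$. Together with (\ref{conductor}), this gives
$$\fm^{k+b+e}\cO_Z\subseteq N\subseteq N^+\subseteq\fm^{k-1}\cO_Z.$$
The outer quotient has length $O(r^2)$, and $N$ and $N^+$ are defined over the extension of degree $r$. Hence,
\begin{align}\label{number_of_types}
\text{the ideals $X$ with a given $X'$ have at most $q^{O(r^5)}$ types.}
\end{align}

Multiplication by $h$ gives an exact sequence $0\to(\tilde R/\tilde X')[P_*]\to F[P_*]\to N^+/N\to0$. Therefore,
\begin{align}\label{gamma}
\gamma:=\ell(N^+/N)=g-g(\tilde R/\tilde X').
\end{align}
In particular, $X'$ and the type determine $k$, $\lambda(X)$ and $\Phi(X)$.

Let $H$ be the module of homomorphisms $\varphi:N\to F$ such that, for each $v\in N^+$, the map $P_*\to F:z\mapsto\varphi(zv)$ is multiplication by some element of $F$.

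\begin{lemma}\label{lemma_linear}
At most $q^{\ell(H)}$ ideals have the same $X'$ and the same type as $X$.
\end{lemma}
\begin{proof}
Let $X_1$ be such an ideal. It has the same image as $X$ in $R/(h)$, and the same intersection $hX'$ with $hR$. Given $v\in X$, choose $v_1\in X_1$ congruent to $v$ modulo $h$. Then $v\mapsto v_1-v$ induces a homomorphism $\varphi:X/hX'\to hR/hX'\subseteq R/X$, which determines $X_1$.

Any $v\in N^+$ has lifts $w\in(\tilde X:P_*)$ and $w_1\in(\tilde X_1:P_*)$. We have $\tilde\varphi(zv)=z(w_1-w)$ for $z\in P_*$, and so $\tilde\varphi\in H$. The homomorphisms $X/hX'\to R/X$ whose base change lies in $H$ form an $R$-module. Its base change embeds in $H$, so it has at most $q^{\ell(H)}$ elements.
\end{proof}

To bound $\ell(H)$, we cut $N$ into layers. Renumber the $\Gamma_i$ inductively as follows. Let $N_{i-1}$ consist of the elements of $N$ that vanish on $\Gamma_1,\ldots,\Gamma_{i-1}$. Let $d_i$ be the least order of an element of $N_{i-1}$, and let $\Gamma_i$ be a transversal on which this valuation is attained. We call $d_i$ the \textit{height} of $\Gamma_i$ and of $p_i$. Then $k=d_1\le\cdots\le d_r$ and $N_{i-1}/N_i=\fm^{d_i}\cO_i$.

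Let $N^d$ consist of the elements of $N$ that vanish on all transversals of height less than $d$. These elements have order at least $d$, and restriction gives an isomorphism
\begin{align}\label{layers}
N^d/N^{d+1}\cong\bigoplus_{d_i=d}\fm^d\cO_i.
\end{align}
Choose $v_i\in N^{d_i}$ mapping to a generator of the $i$-th summand. Then $P_iv_i\subseteq N^{d_i+1}$.

Let $\gr_dN\subseteq\fm^d\cO_Z/\fm^{d+1}\cO_Z$ be the space of initial forms of degree $d$ of elements of $N$. Let $x$ be any linear form vanishing at none of the $p_i$. Successive elimination shows that the elements $x^{d-d_i}\ini(v_i)$ with $d_i\le d$ form a basis of $\gr_dN$. In particular, an element of $\gr_dN$ is determined by its values at the points of height at most $d$.

Define $N^+_i$ in the same way as $N_i$, using the numbering just chosen. Since $P_*N^+_{i-1}\subseteq N_{i-1}$, the quotient $N^+_{i-1}/N^+_i$ is either $\fm^{d_i}\cO_i$ or $\fm^{d_i-1}\cO_i$. The second case occurs for exactly $\gamma$ indices $i$. For each of them, choose $v_i^+\in N^+_{i-1}$ with valuation $d_i-1$ on $\Gamma_i$. Then $P_*v_i^+\subseteq N^{d_i}$, and so $v_i^+$ has order $d_i-1$. Let $\gamma_d$ be the number of $v_i^+$ of order $d$, and let $J_d$ be the span of their initial forms. These forms are in echelon form and vanish at the points of height at most $d$. Thus,
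$$\dim J_d=\gamma_d,\qquad J_d\cap\gr_dN=0,\qquad\sum_d\gamma_d=\gamma.$$

For each $d$, we now have data as in Proposition \ref{prop_layers}.
\begin{itemize}
\item The columns are the transversals of height $d+1$. The elements $v_c$ identify $\bigoplus_c\cO_c$ with $N^{d+1}/N^{d+2}$.
\item There is a row $\Gamma_i$ for each $i$ with $d_i=d$, with the map $z\mapsto zv_i$.
\item There is a row $\Gamma_*$ for each $v_i^+$ of order $d$, with the map $z\mapsto zv_i^+$.
\end{itemize}

\begin{lemma}\label{lemma_rank}
The hypothesis of Proposition \ref{prop_layers} holds for these data with $\nu=\gamma_d$. If $k+e\le d\le D-2$, then it holds with $\nu=\gamma_d+e-1$.
\end{lemma}
\begin{proof}
Fix $\alpha=\alpha_j$. By the choice of $p_*$, there is a linear form $y$ with divisor $\alpha+E$, where $E$ contains $p_*$ but no zero of $\ini(f)$ and no $p_i$. Choose a linear form $x$ that vanishes at $\alpha$, but at no point of $E$ and at no $p_i$. For a row $a$ at the point $p$, let $y_a\in P_a$ have initial form $y-(y/x)(p)\,x$. This form vanishes at $\alpha$, and it equals $y$ when $p=p_*$.

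Let $\Omega\subseteq\gr_{d+1}N$ be spanned by the degree $d+1$ initial forms of the products $y_av_i$ and $y_av_i^+$ given by the rows. These vanish at the points of height at most $d$, so they are determined by their values at the points of height $d+1$. Hence, the rank in question is $\dim\Omega$.

Put $V=\gr_dN\oplus J_d$. We claim that $yV\subseteq x\gr_dN+\Omega$. Indeed, $yJ_d\subseteq\Omega$. If $d_i=d$, then $y\ini(v_i)\in x\gr_dN+\Omega$ by the definition of $y_a$. If $d_i<d$, then $yx^{d-d_i}\ini(v_i)\in x\gr_dN$. This proves the claim. Since multiplication by $y$ is injective, we obtain
\begin{align}\label{omega}
\dim\Omega\ge\dim(x\gr_dN+yV)-\dim\gr_dN=\gamma_d+\dim\frac{x\gr_dN+yV}{yV}.
\end{align}
This gives the first assertion.

Now suppose that $k+e\le d\le D-2$. By Lemma \ref{lemma_choice}(b), restriction to the $p_i$ is injective on $\tilde G_{d+1}$ and on all lower degrees. Every nonzero $\xi\in V$ is the initial form of the image in $\cO_Z$ of some $w\in(\tilde X:P_*)$, and $y\ini(w)$ lies in the initial ideal of $\tilde X$. If $\ord w<d$, then this nonzero form would vanish at all of the $p_i$, contradicting injectivity. So $\ord w=d$, and $y\ini(w)\in\tilde G_{d+1}$ restricts to $y\xi$. We conclude that $yV$ is the restriction of a subspace $\Xi\subseteq\tilde G_{d+1}$ whose elements vanish on $E$.

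The subspace $\Xi'=x\ini(f)\tilde A_{d-k}$ of $\tilde G_{d+1}$ restricts into $x\gr_dN$. It surjects onto $H^0(E,\cO_E(d+1))$, because $d-k\ge e$ and $x\ini(f)$ is invertible on $E$. So $\dim(\Xi+\Xi')\ge\dim\Xi+e-1$. By injectivity on $\tilde G_{d+1}$, the last term in (\ref{omega}) is at least $e-1$.
\end{proof}

\begin{proposition}\label{prop_step}
The number of ideals with the same $X'$ and the same type as $X$ is at most
$$q^{rm/2-\Phi(X)+\Phi(X')+O(m\log n)}.$$
\end{proposition}
\begin{proof}
Let $H^d\subseteq H$ consist of the homomorphisms that vanish on $N^d$. Restriction to $N^{d+1}$ embeds $H^{d+2}/H^{d+1}$ in the module $W$ of Proposition \ref{prop_layers} for the data above. Indeed, $\varphi(zv_i)=z\varphi(v_i)$, and the conditions for the rows $\Gamma_*$ hold by the definition of $H$.

Write $\psi=\psi(X)$. We apply Proposition \ref{prop_layers} with $\nu=0$ if $2g\le m$, and with $\nu$ as in Lemma \ref{lemma_rank} otherwise. There are $r$ columns in total. By (\ref{L_bound}), at least $L-O(\log n)$ integers $d$ satisfy $k+e\le d\le D-2$. Since $e-1\ge e/2$ and $\psi\le m$, summing over $d$ gives
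$$\ell(H)\le rg-\psi\,(\gamma+eL/2)+O(m\log n).$$
Put $\delta=e(k-k')$, so that $r=\delta+eL$. Since $g\le(m+\psi)/2$, we obtain
$$\ell(H)\le rm/2-\psi\,(2\gamma-\delta)/2+O(m\log n).$$
By (\ref{gamma}), the quantity $2g-m$ for $X$ exceeds the same quantity for $X'$ by $2\gamma-\delta$. The function $\chi\mapsto\max(\chi,0)^2/4$ is convex, with derivative $\psi/2$ at $\chi=2g-m$. Hence, $\Phi(X)-\Phi(X')\le\psi\,(2\gamma-\delta)/2$. Lemma \ref{lemma_linear} completes the proof.
\end{proof}

\section{Abscissa of convergence}\label{section_abscissa}

\begin{theorem}\label{thm_main}
Let $R$ be an ordinary singularity of multiplicity $e$ with residue field $\FF_q$, and let $a_n$ be the number of its ideals of colength $n$. Then
$$\alpha(R)=\limsup_{n\to\infty}\frac{\log_qa_n}{n}=\frac e2.$$
Moreover, for each $\sigma>e/2$, there exists $n_0$, depending only on $e$ and $\sigma$, such that $a_n\le q^{\sigma n}$ for all $n\ge n_0$.
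\end{theorem}
\begin{proof}
We may assume that $R$ is complete. The subspaces of $\fm^k/\fm^{k+1}$ of dimension $\lfloor\dim A_k/2\rfloor$ give $q^{e^2k^2/4-O(k)}$ ideals of the same colength $ek^2/2+O(k)$. Hence, $\alpha(R)\ge e/2$.

Now let $\sigma>e/2$, and let $n$ be large in terms of $e$ and $\sigma$. Give each ideal the weight
$$\omega(X)=q^{\Phi(X)-\sigma\lambda(X)}.$$
For every $X$ with $\lambda(X)\le n$ and order $k\ge k_0$, we make the choices of Section \ref{section_division}. Then
$$\lambda(X)-\lambda(X')=\lambda(X+hR)\ge\lambda(\fm^k+hR)=\sum_{d=k-b}^{k-1}\dim A_d=bm-O(r^2).$$
By Proposition \ref{prop_step}, the ideals with a given $X'$ and a given type therefore have total weight at most
$$\omega(X')\,q^{-(\sigma-e/2)bm+O(m\log n+r^2)}.$$
Here, $b\ge(\log n)^2$ and $m\ge r^5$. In view of (\ref{number_of_types}), the ideals with a given $X'$ have total weight at most $\omega(X')/2$.

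Let $S$ be the total weight of the ideals of colength at most $n$, and let $S_0$ be the contribution of those of order less than $k_0$. We have shown that $S\le S_0+S/2$. In $S_0$, we have $\Phi(X)=O(k_0^2)$. Since $\sigma>1$, Lemma \ref{lemma_small} gives $S_0\le q^{O(k_0^6)}$. Finally, $\Phi\ge0$, and so
$$a_n\le q^{\sigma n}S\le q^{\sigma n+O((\log n)^{60})}.$$
Since $\sigma>e/2$ was arbitrary, both assertions follow.
\end{proof}

\begin{corollary}\label{cor_global}
Let $R$ be a finitely generated commutative domain of Krull dimension two. Suppose that its local ring at each maximal ideal is regular or an ordinary singularity, and let $e$ be the largest multiplicity. Then
$$\alpha(R)=\max(2,e/2).$$
\end{corollary}
\begin{proof}
The ring $R$ is normal, so it has finitely many singular points. By the Chinese remainder theorem, $\zeta(R;s)$ is the product of the zeta functions of its local rings. By (\ref{lustig}), the regular points contribute $\prod_{j\ge1}\zeta_{\mathrm{reg}}(js-j+1)$, where $\zeta_{\mathrm{reg}}$ is the arithmetic zeta function of the regular locus. The latter has abscissa two \cite{Ser65}, and hence so does the product. Theorem \ref{thm_main} accounts for the remaining factors.
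\end{proof}

\begin{example}
Let $e\ge2$, and let $p$ be a prime not dividing $e$. The rings
$$\ZZ[1/e][x,y]/(x^e+y^e-p^e)\qquad\text{and}\qquad\FF_p[x,y,z]/(x^e+y^e-z^e)$$
each have a single singular point, whose tangent cone is the cone over a Fermat curve. Both have abscissa $\max(2,e/2)$.
\end{example}

\begin{corollary}\label{cor_hilb}
Let $\Sigma$ be an integral quasi-projective surface over an algebraically closed field. Suppose that the local ring at each closed point is regular or an ordinary singularity, and let $e$ be the largest multiplicity. Then
$$\dim\Hilb^n(\Sigma)=\max(2,e/2)\,n+o(n).$$
\end{corollary}
\begin{proof}
Let $\sigma>e/2$, and let $\Hilb^n_x$ be the punctual Hilbert scheme at a singular point $x$. Spread out $(\Sigma,x)$ over a finitely generated subring of the ground field. After localising that subring, we may assume that the tangent cone along $x$ is flat with geometrically normal and integral fibres. In a closed fibre, and over each finite extension $\FF_q$ of its residue field, we then have an ordinary singularity of the same multiplicity. By Theorem \ref{thm_main}, its punctual Hilbert scheme has at most $q^{\sigma n}$ rational points for $n\ge n_0$, where $n_0$ does not depend on $q$. By the Lang-Weil estimates and upper semicontinuity of fibre dimension, $\dim\Hilb^n_x\le\sigma n$ for $n\ge n_0$.

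The Hilbert scheme of $n$ points on the smooth locus has dimension $2n$ \cite{Fog68}. Stratifying by the lengths at the singular points, we obtain $\dim\Hilb^n(\Sigma)\le\max(2,\sigma)n+O(1)$. Conversely, the reduced subschemes form a family of dimension $2n$. The Grassmannians in the proof of Theorem \ref{thm_main}, with $O(\sqrt n)$ reduced points added, form families of dimension $en/2-O(\sqrt n)$.
\end{proof}

\begin{remark}
The formula $\alpha(R)=e/2$ is false for $e=1$, by (\ref{lustig}). We used $e\ge2$ to find the linear form $y$ in Lemma \ref{lemma_rank}, and in the inequality $e-1\ge e/2$. We do not determine $\alpha(R)$ for a general singularity that is not ordinary.
\end{remark}

\section{Non-maximal orders}\label{section_orders}

Let $S_1,\ldots,S_t$ be complete two-dimensional regular local rings with residue field $\FF_q$. Let $\Lambda'=\prod_i\M_{r_i}(S_i)$, with Jacobson radical $J$ and simple modules $V_i=\FF_q^{\oplus r_i}$. By \cite[Corollary~4.2]{Lyn23}, we have $\alpha(\Lambda')=1$. Let $B$ be a split semisimple $\FF_q$-subalgebra of $\Lambda'/J$, with simple modules $W_c$, and write
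$$V_i\simeq\bigoplus_cW_c^{\oplus a_{ci}}.$$
The matrix $a=(a_{ci})$ is the \textit{inclusion matrix}. The square $\|a\|^2$ of its Euclidean operator norm is the \textit{Jones index} of $B$ in $\Lambda'/J$ \cite[Ch.~2]{GHJ89}. In this section and in the appendix, implied constants may depend on all of the fixed data.

\begin{theorem}\label{thm_orders}
Let $\Lambda$ be the preimage of $B$ in $\Lambda'$. If $\Lambda\ne\Lambda'$, then $\alpha(\Lambda)=\|a\|^2/2$.
\end{theorem}
\begin{proof}
The matrix $a$ has no zero row or column, and it is not a permutation matrix. Hence, $\|a\|^2\ge2$.

By Morita theory, a finite index left ideal $X'$ of $\Lambda'$ corresponds to a tuple of finite colength submodules $X_i\subseteq S_i^{\oplus r_i}$, and it has index $\prod_iq^{r_i\lambda(X_i)}$. Let $\mu_i$ be the least number of generators of $X_i$, and let $|\cdot|$ be the Euclidean norm. Then
$$X'/JX'\simeq\bigoplus_iV_i^{\oplus\mu_i}\simeq\bigoplus_cW_c^{\oplus(a\mu)_c}.$$
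Counting subspaces in each isotypic component, we see that this module has $q^{|a\mu|^2/4+O(|\mu|)}$ submodules over $B$.

Let $X$ be a finite index left ideal of $\Lambda$, and put $X'=\Lambda'X$. Since $J\subseteq\Lambda$, we have $JX'\subseteq X\subseteq X'$. So, for real $s>1$, Proposition \ref{prop_generators} with $\sigma=r_is$ gives
$$\sum_X|\Lambda'/X|^{-s}\le\sum_\mu q^{|a\mu|^2/4-s|\mu|^2/2+O(|\mu|)}.$$
This converges when $s>\|a\|^2/2$.

Conversely, take $X_i=\fm_i^{k_i}S_i^{\oplus r_i}$, where $\fm_i$ is the maximal ideal of $S_i$ and $k_i\ge1$. Then $X'\subseteq\Lambda$ and $\mu_i=r_i(k_i+1)$. The $B$-submodules of $X'/JX'$ give $q^{|a\mu|^2/4+O(|\mu|)}$ left ideals of $\Lambda$, each of index at most $q^{|\mu|^2/2+O(|\mu|)}$. By the Perron-Frobenius theorem, the norm of $a$ is attained on a nonnegative vector. Letting $\mu$ tend to infinity at bounded distance from the ray that it spans, we obtain $\alpha(\Lambda)\ge\|a\|^2/2$.
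\end{proof}

\begin{example}
Let each $r_i=1$, let $t\ge2$, and let $B=\FF_q$. Then $\Lambda$ is the commutative local ring of $t$ regular surfaces glued at a point, and $a=(1,\ldots,1)$. So $\alpha(\Lambda)=t/2$, which is again half the multiplicity.
\end{example}

\begin{example}\label{example_golden}
Let $p$ be a prime. Let $\Lambda$ consist of those $T\in\M_2(\ZZ[x])$ for which there are integers $u,v$ with
$$T(0)\equiv\begin{pmatrix}u&0\\0&u\end{pmatrix}\qquad\text{and}\qquad T(1)\equiv\begin{pmatrix}u&0\\0&v\end{pmatrix}\pmod p.$$
This is a subring of index $p^6$. Its zeta function is an Euler product over the maximal ideals of its centre. At the maximal ideal $(p,x)\cap(p,x-1)$, Theorem \ref{thm_orders} applies with
$$a=\begin{pmatrix}2&1\\0&1\end{pmatrix},\qquad\|a\|^2=3+\sqrt5.$$
All other factors also occur in $\zeta(\M_2(\ZZ[x]);s)$. The latter equals $\prod_{j\ge1}\zeta(2j(s-1))\,\zeta(2j(s-1)+1)$ by \cite[\S.~4]{CL24}, where $\zeta(s)$ is the Riemann zeta function. Hence,
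$$\alpha(\M_2(\ZZ[x]))=\frac32\qquad\text{and}\qquad\alpha(\Lambda)=\frac{3+\sqrt5}{2}.$$
\end{example}

\appendix

\section{Submodules with many generators}\label{appendix_generators}

We count nested pairs of submodules in two ways. This device is familiar from the study of Hilbert schemes of smooth surfaces (cf. \cite{ES98,HS18}).

\begin{proposition}\label{prop_generators}
Let $S$ be a two-dimensional regular local ring with residue field $\FF_q$, let $r\ge1$, and let $\sigma>r$. Then
$$\sum_Xq^{-\sigma\lambda(X)}\le q^{-\sigma\mu^2/(2r)+O(\mu)},$$
where the sum is over the finite colength submodules $X\subseteq S^{\oplus r}$ that are minimally generated by $\mu$ elements.
\end{proposition}
\begin{proof}
Let $\tau(X)$ be the dimension of the socle of $S^{\oplus r}/X$. It equals $\dim\Tor_1(X,\FF_q)$, and $X$ has rank $r$ and projective dimension at most one. So $X$ is minimally generated by $\tau(X)+r$ elements. Using $q$-binomial coefficients, define the formal power series
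$$M_j=\sum_X\binom{\tau(X)}{j}_qz^{\lambda(X)},$$
where $X$ now runs over all finite colength submodules. Counting pairs $X\subseteq X_1$ with $X_1/X\simeq\FF_q^{\oplus j}$, and then applying the $q$-Vandermonde identity, we find that
$$M_j=z^j\sum_{X_1}\binom{\tau(X_1)+r}{j}_qz^{\lambda(X_1)}=z^j\sum_{i=0}^{\min(r,j)}q^{(j-i)(r-i)}\binom ri_qM_{j-i}.$$
For $j\ge1$, we may solve for $M_j$ by moving the term with $i=0$ to the left and dividing by $1-q^{rj}z^j$.

Now put $z=q^{-\sigma}$. By \cite[Corollary~4.2]{Lyn23}, we have $M_0=\prod_{n\ge0}\prod_{i=0}^{r-1}(1-q^{i+rn}z^{n+1})^{-1}$, which converges. By induction, every $M_j$ converges. The factors $(1-q^{rj}z^j)^{-1}$ are bounded. Moreover, for $1\le i\le r$,
$$-\sigma j+(j-i)(r-i)+\frac{\sigma j^2}{2r}-\frac{\sigma(j-i)^2}{2r}\le-j(\sigma-r)\left(1-\frac ir\right)\le0.$$
So the numbers $M_j'=q^{\sigma j^2/(2r)}M_j$ satisfy $M_j'\le K\sum_{i=1}^{\min(r,j)}M_{j-i}'$ for a constant $K$, and thus they grow at most exponentially. The sum in the proposition is at most $M_{\mu-r}$.
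\end{proof}

\end{document}
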